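\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{$PGL_{r+1}$-equivariant strata of point configurations in $\PP^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r$ we give a presentation of the integral Chow ring of $[(\PP^r)^n/PGL_{r+1}]$. The subgroup spanned by all invariant subvarieties has an explicit $\ZZ$-basis of incidence strata, indexed by forests. It is the whole Chow group exactly in degrees at most $n-r-1$, and the basis extends to one of the whole ring.

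We then find all linear relations between incidence strata. For $r\ge2$ the WDVV relations on $n$ points no longer generate them. The pushforwards of WDVV relations from configurations with auxiliary points always do.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=PGL_{r+1}$ act on the space $X_n=(\PP^r)^n$ of ordered point configurations. The equivariant Chow ring $A^\bullet_G(X_n)$ of \cite{EG} is the integral Chow ring of the stack $[X_n/G]$. A relation there between invariant subvarieties holds in the $n$-fold fiber power of every $\PP^r$-bundle, whether or not the bundle comes from a vector bundle.

For $r=1$, Spink and Tseng \cite[Theorems 1.1, 1.3, 1.5]{ST} presented this ring in terms of diagonals, found a basis of incidence strata in degrees at most $n-2$, and proved that an analogue of the WDVV relation generates all relations between strata. We extend all three theorems to every $r$. The difficulty is that strata on a line are just powers of $\PP^1$, while strata in $\PP^r$ include the closures of components of arbitrary realization spaces of loopless matroids of rank $r+1$.

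\subsection{The Chow ring of $[(\PP^r)^n/PGL_{r+1}]$}

For $I\subset[n]=\{1,\ldots,n\}$, let $D_I\subset X_n$ be the locus where the points $p_i$, $i\in I$, are linearly dependent. We use the same symbol for a subvariety and its class, and write $Ii$ for $I\sqcup\{i\}$.

\begin{thm}[Section \ref{sec:ring}]\label{thm:ring}
Let $r,n\ge1$.
\begin{enumerate}
\item For $n\ge r+2$, the ring $A^\bullet_G(X_n)$ is generated by the $D_I$ with $2\le|I|\le r+1$, subject only to the following relations.
\begin{enumerate}
\item For $i\ne j$, the element $h_{ij}=D_{Ji}-D_{Jj}$ does not depend on the $r$-element set $J\subset[n]\setminus\{i,j\}$.
\item $h_{ij}D_{Iij}=D_{Ii}-D_{Ij}$ for $|I|\le r-1$, where $D_{\{i\}}=0$.
\end{enumerate}
\item $A^\bullet_G(X_n)$ is a free abelian group with Hilbert series
$$\frac{(1+t+\cdots+t^r)^{n-1}}{(1-t)(1-t^2)\cdots(1-t^r)}.$$
\item $A^\bullet_G(X_n)$ injects into
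$$A^\bullet_{GL_{r+1}}(X_n)=\ZZ[u_1,\ldots,u_{r+1}]^{S_{r+1}}[H_1,\ldots,H_n]/(F(H_1),\ldots,F(H_n)),$$
where $F(z)=\prod(z+u_a)$ and $H_i$ is the $i$th hyperplane class. For $2\le|I|\le r+1$, the image of $D_I$ is the divided difference of $F$ at the $H_i$, $i\in I$.
\item Over $\mathbb{C}$, the cycle map $A^\bullet_G(X_n)\to H^\bullet_G(X_n,\ZZ)$ is an isomorphism.
\end{enumerate}
\end{thm}

For $r=1$, relations (a) and (b) are the square and diagonal relations of \cite{ST}. This theorem is the easiest of the three, and most of the paper concerns strata.

\subsection{A basis of strata}

\begin{defn}
The \emph{incidence strata} form the smallest family of irreducible subvarieties of $X_n$ that contains $X_n$ and, together with any member $Y$, all irreducible components of all $Y\cap D_I$.
\end{defn}

These are finitely many $G$-invariant subvarieties, and they include every component of an intersection of $D_I$'s. For $r=1$ they are the strata $\Delta_P$ of \cite{ST}. Our basis uses only strata defined by rank conditions on intervals, for a suitable ordering of the points.

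\begin{defn}\label{def:good}
A rooted forest $\tau$ on $[n]$ is \emph{good} if each root is the least vertex of its tree, and each vertex $e$ has at most one child $e^-<e$ and at most one child $e^+>e$.

List the vertices $e_1,\ldots,e_n$ as follows. Given $e_1,\ldots,e_{i-1}$, let $Q_i$ be the set of unlisted vertices with a listed parent. Put $e_i=\min Q_i$, or take the least unlisted vertex if $Q_i=\emptyset$. Let $\lambda(q)$ be the last term of the sequence $q,q^-,q^{--},\ldots$. The \emph{arcs} of $\tau$ are the pairs $(e,\lambda(e^+))$, and the \emph{rank} $k(\tau)$ is $n$ minus the number of arcs.

For $k(\tau)\le r+1$, let $\Delta_\tau\subset X_n$ be the locus where
\begin{equation}\label{eq:interval}
\rk(J)\le|J|-\#\{\text{arcs with both ends in }J\}
\end{equation}
for every interval $J=\{e_i,e_{i+1},\ldots,e_j\}$. Here $\rk(J)$ is the dimension of the vector space spanned by the points indexed by $J$.
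\end{defn}

Write $x_i=H_i-H_1$, and let $c_1,\ldots,c_r$ be the Chern classes of the tangent bundle of the first factor. These classes lie in $A^\bullet_G(X_n)$.

\begin{thm}[Section \ref{sec:strata}]\label{thm:basis}
Let $r,n\ge1$, and let $\tau$ run over the good forests on $[n]$ of rank at most $r+1$.
\begin{enumerate}
\item The $\Delta_\tau$ are incidence strata. They form a $\ZZ$-basis of the subgroup of $A^\bullet_G(X_n)$ spanned by all invariant subvarieties.
\item A $\ZZ$-basis of $A^\bullet_G(X_n)$ is given by the products of each $\Delta_\tau$ with all monomials in $c_1,\ldots,c_{r+1-k(\tau)}$ and the $x_\rho$, where $\rho\ne1$ is a root of $\tau$.
\item For $n\ge r+1$, the group $A^k_G(X_n)$ is spanned by invariant subvarieties if and only if $k\le n-r-1$.
\end{enumerate}
\end{thm}

Each $\Delta_\tau$ is normal and Cohen--Macaulay, and its class is a specialization of a double Schubert polynomial (Proposition \ref{prop:formula}).

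\begin{exmp}
For $r=1$ and $n=4$ there are five good trees of rank $2$. They give $X_4$ and the divisors $D_{12},D_{13},D_{23},D_{24}$.

For $r=2$ and $n=6$, take the tree with $1^+=3$, $3^-=2$, $3^+=6$, $2^+=5$ and $5^-=4$. Its list is $1,3,2,5,4,6$ and its arcs are $(1,2)$, $(3,6)$, $(2,4)$. Thus $\Delta_\tau=D_{123}\cap D_{245}$.
\end{exmp}

\subsection{Relations between strata}

\begin{defn}\label{def:square}
Let $Z\subset X_N$ be an incidence stratum. Suppose that at the general point of $Z$, projection from the span of some of the points (possibly none) takes $p_a,p_b,p_c,p_d$ to four distinct collinear points. Their \emph{cross ratio} $\chi$ is an invariant rational function on $Z$, and we call the cycle $\dv_Z\chi$ a \emph{square relation}.

Let $\Sq_n$ be the group of cycles generated by the square relations on $X_n$. Let $\Sq_n^+$ be the group generated by the pushforwards of square relations under all coordinate projections $X_N\to X_n$, $N\ge n$.
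\end{defn}

A square relation is the pullback of the WDVV relation along $Z\dashrightarrow\overline{\mathcal M}_{0,4}$. It is a combination of incidence strata, because $\chi$ is a unit away from those $D_I$ that do not contain $Z$.

\begin{thm}[Section \ref{sec:relations}]\label{thm:relations}
Let $r,n\ge1$.
\begin{enumerate}
\item An invariant cycle is zero in $A^\bullet_G(X_n)$ if and only if it is a sum of divisors of invariant rational functions on invariant subvarieties of $X_n$.
\item A $\ZZ$-linear combination of incidence strata is zero in $A^\bullet_G(X_n)$ if and only if it lies in $\Sq_n^+$.
\item In characteristic $0$, for all $r\ge2$ and $n\ge8$, statement (2) is false with $\Sq_n$ in place of $\Sq_n^+$, even with rational coefficients.
\end{enumerate}
\end{thm}

For $r=1$, a projection either embeds a given stratum or lowers its dimension. Hence $\Sq_n^+=\Sq_n$, and (2) recovers the description of relations in \cite[Theorem 1.5]{ST}. By (3), auxiliary points cannot be avoided in higher dimension. We do not determine how many are needed.

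\subsection{Relation to other work}

The rational form of the ring for $r=1$ appears in \cite{FR}. For general $r$, equivariant classes of particular invariant subvarieties have been studied: matroid strata in \cite{FNR}, orbit closures in \cite{BF,LPST}, and positroid varieties in \cite{KLS}. We know of no earlier determination of the group spanned by all strata when $r\ge2$.

After reordering the points, each $\Delta_\tau$ corresponds to an interval positroid variety of Knutson \cite{Kn}, and Proposition \ref{prop:formula} is a version of known facts about these. Good trees with the root removed are Gessel's local binary search trees, see \cite{Po}.

Our proofs use two pavings of $X_n$. The simpler one (Lemma \ref{lem:coordinate}) is the geometric form of the count of torus orbits by spanning trees due to Gunnells, Letellier and Rodriguez Villegas \cite{GLV}; compare the cells of quiver representations in \cite{KW}. The other is designed so that the closures of its cells are the $\Delta_\tau$.

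\section{Background and conventions}

\noindent Conventions:
\begin{enumerate}
\item We work over an algebraically closed field $K$, of any characteristic unless stated otherwise. Subvarieties are reduced.
\item $m=r+1$, $V=K^m$, and $\PP^r$ is the space of lines in $V$.
\item $T=\Gm^n$ acts on $K^n$ with characters $t_1,\ldots,t_n$.
\end{enumerate}

\subsection{Configurations and subspaces}

A configuration of rank $k$ is an $m\times n$ matrix of rank $k$ with nonzero columns, taken modulo $T$. Its row space $L\subset K^n$ lies in the open set $\Gr^\circ(k,n)$ of $k$-planes on which no coordinate vanishes identically, and $\rk(I)$ is the dimension of the projection of $L$ to $K^I$. Matrices with the same row space form one $GL(V)$-orbit. Thus $G$-invariant subsets of the rank $k$ locus correspond to $T$-invariant subsets of $\Gr^\circ(k,n)$, with open sets corresponding to open sets. This is the Gelfand--MacPherson correspondence \cite{GM}.

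\subsection{Pivots}\label{sec:pivots}

Let $E$ be a totally ordered finite set, let $L_-\subset L_+\subset K^E$ be subspaces, and put $W=L_+/L_-$. Let $W_{>j}$ be the image in $W$ of the vectors of $L_+$ supported on indices greater than $j$, and define $W_{\ge j}$ similarly. These subspaces form a complete flag, and the construction is compatible with passing to further subquotients. The \emph{pivots} of $W$ are the $j$ with $W_{\ge j}\ne W_{>j}$. We have
$$\piv W=\piv L_+\setminus\piv L_-.$$
For $q\in\piv W$, let $y_q\in W$ be the image of the row with pivot $q$ in the reduced echelon basis of $L_+$. The $y_q$ with $q\ge j$ form a basis of $W_{\ge j}$. Subsets of $[n]$ carry the usual order unless another is specified.

\section{$PGL_{r+1}$ and $GL_{r+1}$-equivariant Chow rings}\label{sec:ring}

For a polynomial $f$ over a commutative ring, the divided difference $f[x_I]$ at elements $x_i$, $i\in I$, is linear in $f$. For $f=z^N$ it is the complete homogeneous polynomial of degree $N+1-|I|$ in these elements. We have
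\begin{equation}\label{eq:divided}
(x_i-x_j)f[x_{Iij}]=f[x_{Ii}]-f[x_{Ij}].
\end{equation}
Newton's formula says that $f[x_{[k]}]$ is the coefficient of $\prod_{i<k}(z-x_i)$ when $f$ is expanded in these products.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
As in \cite{ST}, we use the first point to lift the action. The stabilizer in $G$ of a point of $\PP^r$ is identified with the stabilizer $P=GL_r\ltimes K^r$ in $GL(V)$ of a nonzero vector. So
$$A^\bullet_G(X_n)=A^\bullet_P(X_{n-1})=A^\bullet_{GL_r}(X_{n-1}).$$
The bundle $\mathcal V=V\otimes\mathcal O_1(1)$ and its subbundles $\mathcal L_i=\mathcal O_i(-1)\otimes\mathcal O_1(1)$ are $G$-equivariant. We have $c_a(\mathcal V)=c_a$ by the Euler sequence, and $c_1(\mathcal L_i)=-x_i$. The projective bundle formula gives
\begin{equation}\label{eq:ring}
A^\bullet_G(X_n)=\ZZ[c_1,\ldots,c_r,x_2,\ldots,x_n]/(f(x_2),\ldots,f(x_n)),
\end{equation}
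where $f(z)=z^{r+1}+c_1z^r+\cdots+c_rz$. This proves (2), and the same computation in cohomology proves (4).

The stabilizer of a point in $GL(V)$ is $P\times\Gm$, and the second factor acts trivially on $X_{n-1}$. So the $GL(V)$-equivariant ring is the polynomial ring $A^\bullet_G(X_n)[H_1]$, in which $f(z)=F(z+H_1)$. For $2\le|I|\le m$, the locus $D_I$ comes from a generic determinantal variety, so Porteous' formula gives
$$D_I=c_{m+1-|I|}\Big(\mathcal V-\sum_{i\in I}\mathcal L_i\Big)=f[x_I].$$
This proves (3).

Let $R$ be the ring presented in (1). We have $f[x_I]=1$ for $|I|=r+2$ and $f[x_I]=0$ for $|I|=1$. So \eqref{eq:divided} gives a homomorphism $R\to A^\bullet_G(X_n)$ with $h_{ij}\mapsto x_i-x_j$. We construct its inverse.

Any three indices lie in a set $M$ of size $r+2$, and $h_{ij}=D_{M\setminus j}-D_{M\setminus i}$ for $i,j\in M$. Hence $h_{ij}=\bar x_i-\bar x_j$ in $R$, where $\bar x_1=0$ and $\bar x_i=h_{i1}$. Put $D_I=1$ for $|I|=r+2$, so that (b) holds for all $|I|\le r$. The polynomial
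$$\bar f(z)=\sum_{k=2}^{r+2}D_{[k]}\prod_{i<k}(z-\bar x_i)\in R[z]$$
is monic of degree $r+1$ and divisible by $z$.

We claim that $\bar f[\bar x_I]=D_I$ for $1\le|I|\le r+2$. This is clear for $|I|=r+2$. If it holds for sets of size $k+1$, then (b) and \eqref{eq:divided} show that $\bar f[\bar x_I]-D_I$ is the same for all $I$ of size $k$. It vanishes for $I=[k]$ by Newton's formula, proving the claim.

In particular $\bar f(\bar x_i)=0$. By \eqref{eq:ring} there is a homomorphism $A^\bullet_G(X_n)\to R$ taking $x_i$ to $\bar x_i$ and $f$ to $\bar f$. The claim and Newton's formula show that the two homomorphisms are inverse to each other.
\end{proof}

\section{Formulas and initial reductions}

\subsection{Formula for $\Delta_\tau$}

Let $\sigma$ be a partial permutation matrix. Its matrix Schubert variety is the scheme of matrices in which every northwest submatrix has rank at most that of the same submatrix of $\sigma$. It is integral, normal and Cohen--Macaulay. When entry $(i,j)$ has weight $\alpha_i-\beta_j$, its equivariant class is the double Schubert polynomial $\mathfrak S_\sigma(\alpha;\beta)$; see \cite{Fu92,KM}.

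Let $\tau$ be a good forest of rank at most $m$. Distinct arcs have distinct first ends and distinct second ends. Define an $(m+n)\times n$ partial permutation matrix $\sigma$ as follows. Column $j$ has its $1$ in row $m+i$ if $(e_i,e_j)$ is an arc. It has its $1$ in row $a$ if $e_j$ is the $a$th vertex in the list that is not the second end of an arc.

\begin{prop}\label{prop:formula}
The locus $\Delta_\tau$ is irreducible, normal and Cohen--Macaulay. It is an incidence stratum, with class
$$\mathfrak S_\sigma(u_1,\ldots,u_m,-H_{e_1},\ldots,-H_{e_n};\,-H_{e_1},\ldots,-H_{e_n}).$$
\end{prop}

\begin{proof}
Let $Z$ be the scheme of $m\times n$ matrices $M$, with columns labelled $e_1,\ldots,e_n$, for which the block matrix $\binom{M}{I_n}$ lies in the matrix Schubert variety of $\sigma$. For $i\le j$, the northwest $(m+i-1)\times j$ submatrix has rank $i-1+\rk\{e_i,\ldots,e_j\}$, and the condition on it is \eqref{eq:interval}. For $i>j$ the condition is vacuous. The conditions on fewer than $m$ rows follow from those on $m$ rows. So $\Delta_\tau$ is obtained from $Z$ by removing the matrices with a zero column and dividing by $T$. (It is nonempty by Lemmas \ref{lem:cells} and \ref{lem:closure} below.)

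Let $B_-\subset GL_{m+n}$ and $B_+\subset GL_n$ be the lower and upper triangular groups. The map
$$(\beta_-,\beta_+,M)\longmapsto\beta_-\binom{M}{I_n}\beta_+$$
is smooth, since every $n\times n$ matrix is the sum of a lower and an upper triangular matrix. The preimage of the matrix Schubert variety is $B_-\times B_+\times Z$. Hence $Z$ is normal, Cohen--Macaulay and of the same codimension, so its class is the pullback of $\mathfrak S_\sigma$. Being a normal cone, $Z$ is irreducible. Finally, $\Delta_\tau$ is an irreducible intersection of loci $D_I$, so it is an incidence stratum.
\end{proof}

\subsection{Cells and pavings}

\begin{defn}
A \emph{cell} of rank $k$ is a subvariety $C\subset X_n$ corresponding to a locally closed $T$-invariant $\Gamma\subset\Gr^\circ(k,n)$ with the following properties.
\begin{enumerate}
\item All $L\in\Gamma$ have the same pivots.
\item $\Gamma\cong\Gm^{\mathcal E}\times\Af^g$, where $\mathcal E$ is the edge set of a forest on $[n]$.
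\item $T$ scales the coordinate of an edge $ij$ by $(t_i/t_j)^{\pm1}$, and scales each coordinate of $\Af^g$ by some $t_i/t_j$ with $i,j$ in the same tree.
\end{enumerate}
The \emph{roots} of $C$ are the least vertices of the trees. A \emph{paving} is a partition of $X_n$ into cells $C_1,\ldots,C_s$ such that each $C_1\cup\cdots\cup C_i$ is closed.
\end{defn}

\begin{lem}\label{lem:cell}
A cell $C$ is equivariantly isomorphic to $O\times\Af^g$, where $O$ is a $G$-orbit and $G$ acts trivially on $\Af^g$. The ring $A^\bullet_G(C)$ is the polynomial ring on $c_1,\ldots,c_{m-k}$ and the $x_\rho$ for roots $\rho\ne1$.
\end{lem}

\begin{proof}
Suppose there are $d$ trees, and let $S\cong\Gm^d$ be the subtorus of $T$ of elements that are constant on each tree. Then $S$ acts trivially on $\Gamma$, and $\Gm^{\mathcal E}=T/S$. Each $L\in\Gamma$ is therefore a direct sum of nonzero subspaces supported on the trees, so each tree contains a pivot.

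A matrix with row space $L$ is uniquely the product of an injection $\iota:K^k\to V$ and the reduced echelon matrix of $L$. Using $T$ to make all edge coordinates equal to $1$, we get
$$C\cong(\{\iota\}/S)\times\Af^g.$$
The first factor is a $G$-orbit. Its stabilizer consists of the transformations that act as a scalar on the span of the points of each tree. Normalizing the scalar on the tree of $1$ to be $1$ identifies the stabilizer with
$$(\Gm^{d-1}\times GL_{m-k})\ltimes\operatorname{Hom}(K^{m-k},K^k).$$
So $A^\bullet_G(C)$ is the polynomial ring on the $x_\rho$ and the Chern classes of $GL_{m-k}$. By the Whitney formula, $c_a$ agrees with the $a$th of these Chern classes modulo the $x_\rho$.
\end{proof}

\begin{lem}\label{lem:paving}
Let $C_1,\ldots,C_s$ be a paving.
\begin{enumerate}
\item The products of each $\overline{C_i}$ with the monomials in the generators of $A^\bullet_G(C_i)$ listed above form a $\ZZ$-basis of $A^\bullet_G(X_n)$.
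\item Every invariant cycle is a $\ZZ$-linear combination of the $\overline{C_i}$ plus a sum of divisors of invariant rational functions on invariant subvarieties.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The products generate by excision. For independence, use equivariant $\ell$-adic cohomology. By the proof of Lemma \ref{lem:cell}, $H^\bullet_G(C_i)=A^\bullet_G(C_i)\otimes\mathbb Q_\ell$ lies in even degrees. The smooth variety $C_i$ is closed in the open set $U_i=C_i\cup\cdots\cup C_s$. By descending induction, the Gysin sequences break into short exact sequences
$$0\to H_G^{\bullet-2\operatorname{codim}C_i}(C_i)\to H^\bullet_G(U_i)\to H^\bullet_G(U_{i+1})\to0.$$
Hence the products are independent in cohomology.

(2) Let $Y$ be an irreducible invariant subvariety whose generic point lies in $C_i=O\times\Af^g$. Then $Y\cap C_i=O\times Y_0$. If $Y_0=\Af^g$, then $Y=\overline{C_i}$. Otherwise $Y_0$ is rationally equivalent to zero in $\Af^g$. Multiply this equivalence by $O$ and take closures. This writes $Y$ as a sum of divisors of invariant functions plus an invariant cycle supported on $C_1\cup\cdots\cup C_{i-1}$. Now use induction on $i$.
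\end{proof}

\subsection{The coordinate paving}

Fix $B\subset[n]$ with $1\le|B|\le m$. The Schubert cell of subspaces with pivot set $B$ is an affine space. Its coordinates are the entries $a_{bj}$ of the reduced echelon matrix, where $b\in B$, $j\notin B$ and $b<j$. The torus scales $a_{bj}$ by $t_j/t_b$.

Go through these entries in a fixed order, starting from the forest with no edges. If $b$ and $j$ already lie in one tree, call the entry \emph{free}. Otherwise distinguish the cases $a_{bj}=0$ and $a_{bj}\ne0$, and in the second case add the edge $bj$. This divides the Schubert cell into pieces $\Gm^{\mathcal E}\times\Af^g$, where $\Af^g$ records the free entries.

\begin{lem}\label{lem:coordinate}
The pieces contained in $\Gr^\circ$ give a paving of $X_n$.
\end{lem}

\begin{proof}
A column $j\notin B$ is zero exactly when $j$ is isolated in the forest. So each piece is contained in $\Gr^\circ$ or disjoint from it, and the former give cells. Order them first by rank, then compatibly with closures of Schubert cells, and then lexicographically with $a_{bj}=0$ before $a_{bj}\ne0$.
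\end{proof}

We call these the \emph{coordinate cells}.

\section{Strata in $[(\PP^r)^n/PGL_{r+1}]$}\label{sec:strata}

We construct a paving whose cells are dense in the $\Delta_\tau$. To do so we remove the points of a configuration one at a time, in an order that depends on the configuration.

\subsection{Removing one point}

A \emph{pair} on $E\subset[n]$ is a pair of subspaces $L_-\subset L_+\subset K^E$ such that no coordinate vanishes identically on $L_+$. Put $W=L_+/L_-$ and $Q=\piv W$. \emph{Removing} $e\in E$ gives the pair on $E'=E\setminus e$ with
$$L'_-=L_-\cap K^{E'},\qquad L'_+=\text{the projection of $L_+$ to $K^{E'}$}.$$
Define $W'$ and $Q'$ accordingly.

The pairs that give a fixed $(L'_-,L'_+)$ correspond, through $M_\pm=L_\pm/L'_-$, to subspaces $M_-\subset M_+\subset W'\oplus K$ of the following form.
\begin{itemize}
\item Either $M_-=0$, or $M_-$ is spanned by $(v,1)$ for some $v\in W'$.
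\item Either $M_+=W'\oplus K$, or $M_+$ is the graph of a nonzero functional $\phi$ on $W'$.
\item If both $v$ and $\phi$ are present, then $\phi(v)=1$.
\end{itemize}
Write $v=\sum v_qy_q$ and $\phi_q=\phi(y_q)$ in the basis of Section \ref{sec:pivots}. Let $\min(v)$ be the least $q$ with $v_q\ne0$, or $\infty$ if $v=0$. Let $\max(\phi)$ be the greatest $q$ with $\phi_q\ne0$.

\begin{lem}\label{lem:step}
The set $Q$ is obtained from $Q'\cup\{e\}$ by deleting $\min\{e,\min(v)\}$ if $v$ is present, and deleting $\max\{e,\max(\phi)\}$ if $\phi$ is present. This holds for any total order on $E$.
\end{lem}

\begin{proof}
The space $W'\oplus K$ has pivot set $Q'\cup\{e\}$, and $Q=\piv M_+\setminus\piv M_-$. The pivot of a line is the first index at which its generator is nonzero. A hyperplane has every pivot except the last index at which its equation is nonzero.
\end{proof}

There are two cases we need.
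\begin{itemize}
\item If $e\in Q$, then $Q'$ is obtained from $Q\setminus e$ by adding a new element $\min(v)<e$ if $v$ is present, and a new element $\max(\phi)>e$ if $\phi$ is present.
\item If $Q=\emptyset$, then either $Q'=\emptyset$ and only $v=0$ is present, or $|Q'|=1$ and both are present. In the latter case $\phi$ determines $v$.
\end{itemize}

\subsection{The cell of a good forest}

Given $L\in\Gr^\circ(k,n)$, start with the pair $(L,L)$ on $[n]$. Repeatedly remove $e=\min Q$, or $e=\min E$ if $Q=\emptyset$. In the second case declare $e$ a root. In both cases declare the elements of $Q'\setminus Q$ to be the children of $e$.

An element that enters $Q$ stays there until it is removed. So the two cases above show that we obtain a good forest. The removal order is its list $e_1,\ldots,e_n$, and the successive sets $Q$ are the sets $Q_i$ of Definition \ref{def:good}. The functional $\phi$ is present exactly when $e^+$ exists, and $\dim L_+$ drops exactly when $\phi$ is absent. Hence the forest has rank $k$.

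Let $\Gamma_\tau$ be the set of $L$ that give the forest $\tau$, and let $C_\tau\subset X_n$ be the corresponding subset.

\begin{lem}\label{lem:cells}
The $C_\tau$, for $\tau$ good of rank at most $m$, form a paving of $X_n$.
\end{lem}

\begin{proof}
Fix $\tau$. Let $\Gamma^i$ be the variety of pairs on $\{e_i,\ldots,e_n\}$ that have $Q=Q_i$ and that give $Q_{i+1},Q_{i+2},\ldots$ when $e_i,e_{i+1},\ldots$ are removed in turn. Then $\Gamma^{n+1}$ is a point and $\Gamma^1=\Gamma_\tau$. Since $\piv L_-=\piv L'_-\cup\piv M_-$, descending induction shows that $\piv L_-$ and $\piv L_+$ are constant on each $\Gamma^i$. In particular the $y_q$ vary regularly.

Put $e=e_i$. By Lemma \ref{lem:step}, $\Gamma^i$ is the product of $\Gamma^{i+1}$ with the space of the following choices, where $q$ runs over $Q_{i+1}$.
\begin{itemize}
\item If $e^+$ exists, choose $\phi$ with $\phi_{e^+}\ne0$ and $\phi_q=0$ for $q>e^+$.
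\item If $e^-$ exists, choose $v$ with $v_{e^-}\ne0$. No coordinate of $v$ is required to vanish, since $e=\min Q_i$ implies $e^-=\min Q_{i+1}$.
\item If both exist, impose $\phi(v)=1$. This determines $v_{e^+}$.
\end{itemize}
At a root, $v$ is determined and adds no choice.

The torus scales $v_q$ by $t_q/t_e$ and $\phi_q$ by $t_e/t_q$, and all of $Q_{i+1}$ lies in the tree of $e$. The coordinates required to be nonzero correspond to the edges of $\tau$. So $C_\tau$ is a cell with forest $\tau$.

Finally, the $C_\tau$ arise by fixing the pivot sets of $L_\pm$ at the first stage, then at the second, and so on. Once the earlier stages are fixed, each such choice amounts to fixing the values of finitely many of the semicontinuous functions $\rk(I)$. Ordering lexicographically by these values gives a paving.
\end{proof}

Let $\prec$ be the order $e_1\prec\cdots\prec e_n$. The cell was defined by the usual order, while $\Delta_\tau$ is defined by $\prec$. The next lemma connects the two. It is the reason for always removing the least element of $Q$.

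\begin{lem}\label{lem:flags}
For a pair in $\Gamma^i$, the orders $<$ and $\prec$ induce the same flag on $W$. The step of this flag with pivot $q\in Q_i$ for $<$ has pivot $\lambda(q)$ for $\prec$.
\end{lem}

\begin{proof}
We use descending induction on $i$. There is nothing to prove if $W=0$, so suppose $e=e_i=\min Q_i$.

Each proper member of the $<$-flag is $W_{>j}$ for some $j\ge e$, and this is the image of $M_+\cap(W'_{>j}\oplus0)$. By induction $W'_{>j}=W'_{\succ j'}$ for some $j'\succeq e$. As $e$ is first for $\prec$, that image is also $W_{\succ j'}$. Both flags are complete, so they agree.

By induction the $\prec$-pivots of $W'$ are $\lambda(Q_{i+1})$, and $\max(\phi)$ computed for $\prec$ is $\lambda(e^+)$. By Lemma \ref{lem:step} for $\prec$, we get the $\prec$-pivots of $W$ by deleting $\lambda(e^+)$ if $e^+$ exists, and adding $e$ if $e^-$ does not exist.

If $e^-$ does not exist, then $\lambda(e)=e$ comes first for both orders. If it does, then $e$ replaces $e^-$ as the least $<$-pivot, and $\lambda(e)=\lambda(e^-)$. In either case $\lambda$ is an increasing bijection from $Q_i$ to the $\prec$-pivots of $W$.
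\end{proof}

\begin{lem}\label{lem:closure}
The cell $C_\tau$ is an open subset of $\Delta_\tau$.
\end{lem}

\begin{proof}
For any configuration, remove the points in the order $\prec$. The definitions give the following description of the step that removes $e$.
\begin{itemize}
\item $v$ is present exactly when $p_e$ is not in the span of the earlier points.
\item $\phi$ is present exactly when $p_e$ is in the span of the later points. In that case $\max(\phi)$, computed for $\prec$, is the first $j$ such that $p_e$ is in the span of the $p_{j'}$ with $e\prec j'\preceq j$.
\end{itemize}
So these data are determined by the ranks of intervals. Conversely, the rank of an interval $J$ is $|J|$ minus the number of $e\in J$ with $p_e$ in the span of the later points of $J$.

Let $\Sigma\subset\Gr^\circ(k(\tau),n)$ be the locus where equality holds in all of \eqref{eq:interval}. It corresponds to an open subset of $\Delta_\tau$. On $\Gamma_\tau$, Lemma \ref{lem:flags} shows that $\max(\phi)$ for $\prec$ is $\lambda(e^+)$. Hence $\Gamma_\tau\subset\Sigma$, and the data above are the same on all of $\Sigma$ as on $\Gamma_\tau$.

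The spaces $W'$ with their $\prec$-flags form flagged vector bundles on $\Sigma$, since all dimensions involved are given by ranks of intervals. Consider the open condition that, whenever $e^-$ exists, $v$ lies outside the hyperplane of the $\prec$-flag of $W'$. It holds on $\Gamma_\tau$ by Lemma \ref{lem:flags}.

Conversely, suppose it holds for $L\in\Sigma$. We show by descending induction that the pair at stage $i$ lies in $\Gamma^i$. If the pair at stage $i+1$ lies in $\Gamma^{i+1}$, then the two flags on $W'$ agree. So for the usual order, $\min(v)=\min Q_{i+1}=e^-$ when $e^-$ exists, and $\max(\phi)=e^+$ when $e^+$ exists. These are the conditions defining $\Gamma^i$. Thus $L\in\Gamma_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
By Proposition \ref{prop:formula} and Lemma \ref{lem:closure}, we have $\overline{C_\tau}=\Delta_\tau$. Parts (1) and (2) now follow from Lemmas \ref{lem:paving} and \ref{lem:cells}.

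For (3), the ring $A^\bullet_G(C_\tau)$ is $\ZZ$ if the configurations in $C_\tau$ have trivial stabilizer, and has a generator of degree $1$ otherwise. So $A^k_G(X_n)$ is spanned by invariant subvarieties exactly when $k$ is at most the codimension of the locus with nontrivial stabilizer.

The configurations that do not span $V$ have codimension $n-m+1$. A spanning configuration has nontrivial stabilizer exactly when it lies in $\PP(V_1)\cup\PP(V_2)$ for a nontrivial decomposition $V=V_1\oplus V_2$. If $V_i$ has dimension $m_i$ and contains $n_i\ge m_i$ of the points, such configurations have codimension
$$m_2n_1+m_1n_2-2m_1m_2=m_2(n_1-m_1)+m_1(n_2-m_2)\ge n-m.$$
Equality holds for $m_1=n_1=1$, and $n-m=n-r-1$.
\end{proof}

\section{Relations between strata}\label{sec:relations}

The divisor of an invariant function has class zero, and hence so does every element of $\Sq_n^+$. Part (1) of Theorem \ref{thm:relations} now follows from Lemma \ref{lem:paving}. For part (2), we repeat the reduction in that lemma using only cross ratios.

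\subsection{Products of cross ratios}

Let $Z\subset X_N$ be an incidence stratum, and let $B\subset[N]$ be independent at its general point. Choose vectors $w_i$ representing the points. For each $j\notin B$ that is generically in the span of $B$, write $w_j=\sum_{b\in B}a_{bj}w_b$. Join $b$ and $j$ by an edge if $a_{bj}$ is not identically zero. The \emph{ratio} of a cycle $b_1j_1b_2j_2\cdots b_sj_s$ in this graph is the rational function
$$\prod_{i=1}^s\frac{a_{b_ij_i}}{a_{b_{i+1}j_i}}\qquad(b_{s+1}=b_1),$$
which does not depend on the choice of the $w_i$. The following is a standard fact about matroids, see \cite{We}. We include the proof.

\begin{lem}\label{lem:ratio}
Up to sign, the ratio of a cycle is a product of cross ratios as in Definition \ref{def:square}.
\end{lem}

\begin{proof}
We use induction on $s$. For $s=2$, project from $B\setminus\{b_1,b_2\}$. The ratio is $1$ if $p_{j_1}$ and $p_{j_2}$ have the same image, and otherwise it is a cross ratio of the four points of the cycle.

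Let $s>2$. If the cycle has a chord, its ratio is the product of the ratios of two shorter cycles. If not, replace $b_1$ by $j_1$ in $B$. Among the entries indexed by $b_2,\ldots,b_s$ and $j_2,\ldots,j_s$, only $a_{b_2j_s}$ changes, from $0$ to $-a_{b_1j_s}a_{b_2j_1}/a_{b_1j_1}$. So the shorter cycle $b_2j_2\cdots b_sj_s$ has the same ratio up to sign.
\end{proof}

\subsection{Reduction to coordinate cells}

\begin{prop}\label{prop:reduce}
Let $\wt Y\subset X_N$ be an incidence stratum and $\pi:X_N\to X_n$ a coordinate projection. Modulo $\Sq_n^+$, the cycle $\pi_*\wt Y$ is a $\ZZ$-linear combination of closures of coordinate cells.
\end{prop}

\begin{proof}
We may assume that $\pi$ keeps the first $n$ points and that $\pi_*\wt Y=dY$ with $d>0$. Let $C=O\times\Af^g$ be the coordinate cell containing the generic point of $Y$, and write $Y\cap C=O\times Y_0$. Let $\Theta$ be the set of coordinate directions of $\Af^g$ in which $Y_0$ is translation invariant. We use induction on the position of $C$ in the paving and, for fixed $C$, descending induction on $|\Theta|$. The induction is over all $N$ and $\wt Y$ at once.

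If $|\Theta|=g$, then $Y=\overline C$ and we are done. Otherwise choose a coordinate $z\notin\Theta$. It is the value of a free entry $a_{bj}$ after the edge entries are scaled to $1$. Equivalently, it is the ratio of the cycle $b\,j\,b'\cdots$ formed by $bj$ and a path in the forest of $C$. As $a_{b'j}\ne0$, we have $p_j\ne p_b$ on $C$.

\emph{The auxiliary point.} Let $\wt Z\subset X_{N+1}$ be the closure of the locus obtained by adding to a general configuration in $\wt Y$ a point $p_*$ on the line through $p_b$ and $p_j$. It is a component of $(\wt Y\times\PP^r)\cap D_{\{b,j,*\}}$, hence an incidence stratum. Let $\pi'$ be the projection to $X_n$ that uses $p_*$ in place of $p_j$. Writing $w_*=w_j+tw_b$, we see that $\pi$ and $\pi'$ differ only in the free entry $a_{bj}$. So both take the general point of $\wt Z$ into $O\times\Af^g$, and their values differ only in the coordinate $z$.

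Put $\xi=\pi^*z$ and $\xi'=\pi'^*z$. We claim that $\xi'-\xi$ is a product of cross ratios up to sign. If $\xi=0$, this is Lemma \ref{lem:ratio} for $\xi'$. Otherwise that lemma applies to $\xi$, and $\xi'/\xi$ is a cross ratio of $p_b,p_{b'},p_j,p_*$ after projection from the other pivots. Then $1-\xi'/\xi$ is a cross ratio of the same points in another order, and
$$\xi'-\xi=-\xi\,(1-\xi'/\xi).$$
This proves the claim, so $\pi'_*\dv(\xi'-\xi)\in\Sq_n^+$.

\emph{Computing the pushforward.} Let $Y_1\subset\Af^{g-1}$ be the closure of the image of $Y_0$ when $z$ is forgotten. Since $z\notin\Theta$, the function $z|_{Y_0}$ is algebraic over $K(Y_1)$. Let $\mu$ be its minimal polynomial. The image $Z=\pi'(\wt Z)$ is the closure of $O\times Y_1\times\Af^1$, and we have
$$K(Z)=K_1(\xi'),\qquad K(\wt Z)=K(\wt Y)(\xi'),\qquad K(Y)=K_1(\xi),$$
where $K_1=K(O\times Y_1)$. The polynomial $\mu$ remains irreducible over $K_1$. So the norm of $\xi'-\xi$ is $\mu(\xi')^d$, and \cite[Proposition 1.4]{Fu98} gives
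\begin{equation}\label{eq:norm}
\pi'_*\dv_{\wt Z}(\xi'-\xi)=d\,\dv_Z\mu(z).
\end{equation}

On $Y_1\times\Af^1$, the divisor of $\mu(z)$ is $Y_0$ plus components that do not dominate $Y_1$. These components are invariant in the direction $z$. They are also invariant in the directions $\Theta$, because $Y_1\times\Af^1$ and $\mu$ are. Thus \eqref{eq:norm} equals $dY$ plus multiples of subvarieties $Y'$, each of which lies in earlier cells or has a larger set $\Theta$.

Finally, $\dv_{\wt Z}(\xi'-\xi)$ is a combination of incidence strata. So the term of \eqref{eq:norm} supported on a given $Y'$ is a $\ZZ$-linear combination of pushforwards of incidence strata with image $Y'$. The induction hypothesis applies to each of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations} (2)]
By Proposition \ref{prop:reduce}, a combination of incidence strata is congruent modulo $\Sq_n^+$ to a combination of closures of coordinate cells. If its class is zero, then the latter combination is trivial by Lemma \ref{lem:paving} (1).
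\end{proof}

\subsection{Auxiliary points are necessary}

\begin{proof}[Proof of Theorem \ref{thm:relations} (3)]
We use MacLane's configuration \cite{Ma}. Index eight points by $\ZZ/8\ZZ$. Require that they be coplanar and that $p_i,p_{i+1},p_{i+3}$ be collinear for all $i$. This locus is an intersection of $D_I$'s. Consider its open subset where the points are distinct and $p_0,p_1,p_2,p_5$ form a projective frame of their plane. In suitable coordinates, seven of the collinearities force
\begin{gather*}
p_0=[1:0:0],\quad p_1=[0:1:0],\quad p_2=[0:0:1],\quad p_5=[1:1:1],\\
p_3=[1:1:0],\quad p_6=[t:1:1],\quad p_7=[t:0:1],\quad p_4=[0:1-t:1].
\end{gather*}
The collinearity of $p_4,p_5,p_7$ reads $t^2-t+1=0$. So the open subset consists of two orbits of equal dimension. Their closures, multiplied by $(\PP^r)^{n-8}$, are two distinct incidence strata of $X_n$.

Choose a field automorphism $\gamma$ of $K$ that exchanges the two roots of $t^2-t+1$. It permutes the incidence strata and exchanges these two. It acts trivially on $A^\bullet_G(X_n)$, which by \eqref{eq:ring} is generated by Chern classes of bundles defined over $\mathbb Q$.

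Let $Y$ be an incidence stratum of largest dimension with $\gamma Y\ne Y$. Then $Y-\gamma Y$ has class zero. A square relation of the same dimension is $\dv_Z\chi$ with $\dim Z=\dim Y+1$. So $\gamma$ fixes $Z$ and $\chi$, and hence fixes the relation. But $\gamma$ fixes no nonzero multiple of $Y-\gamma Y$, since $Y$ and $\gamma Y$ have different coefficients in it. Therefore no such multiple lies in $\Sq_n$.
\end{proof}

\end{document}
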